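\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\DeltaS}{\Delta_{\mathrm S}}
\newcommand{\capa}{\mathrm{Cap}}

\begin{document}

\title[Solidification without resonance sets]{Solidification on supercritical percolation clusters without resonance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
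We give a short proof of the solidification estimates of Chiarini, Liu and Nitzschner for the simple random walk on the infinite cluster of a possibly correlated percolation model on $\bbZ^d$, $d\ge3$. The proof uses the time that elapses between the first and the last visit of the walk to a porous interface. For every scale, the probability of avoiding the interface is bounded, up to a constant factor and a small error, by the probability that this time is of that scale. Summing over the scales gives the theorem, with an explicit logarithmic rate. The only property of the cluster that we use is the known Gaussian heat kernel bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the absorption of a random walk by \emph{porous interfaces} on the infinite cluster $\cS_\infty$ of a supercritical percolation model on $\bbZ^d$, $d\ge3$. The models are those of the class introduced in~\cite{DRS} and enlarged in~\cite{AS}. Examples are Bernoulli percolation, the vacant set of random interlacements, and the level sets of the Gaussian free field.

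\emph{Solidification estimates} say that a set which the walk feels near every point of a surrounding surface is almost impossible to avoid, however irregular the surface is. Nitzschner and Sznitman~\cite{NS} proved them for Brownian motion in order to bound disconnection probabilities of non-convex sets. Chiarini and Nitzschner~\cite{CN21} extended them to uniformly elliptic conductances, and Chiarini, Liu and Nitzschner~\cite{CLN} to percolation clusters. The estimates of~\cite{NS} are also an input to the recent work~\cite{CMN} on Riesz capacities. The proofs in~\cite{NS,CN21,CLN}, which are the only ones we know of in this generality, all rest on the construction of a \emph{resonance set}. Our purpose is to prove the main result of~\cite{CLN} without it.

\medskip

Let us describe the result; precise definitions follow in Sections~\ref{sec:notation} and~\ref{sec:solid}. Let $A\subseteq\bbR^d$ be compact with non-empty interior, and put $A_N=(NA)\cap\bbZ^d$. Fix positive sequences $(a_N)$ and $(b_N)$ such that
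\begin{equation}\label{eq:growth}
b_N\to\infty\qquad\text{and}\qquad a_N\ge\exp\Big\{(\log b_N)^{\frac1{1+\DeltaS/2}}\Big\}\quad\text{for all large $N$,}
\end{equation}
where $\DeltaS>0$ is the exponent in assumption \textbf{S1} below. The growth condition imposed in~\cite{CLN} implies~\eqref{eq:growth}. For a scale $2^{\ell_*}\in[a_N,b_N]$, one considers a set $U_0\subseteq\cS_\infty\cap B(0,b_N)$ that fills at least half of the cluster in every box of dyadic radius at most $2^{\ell_*}$ centered in $A_N\cap\cS_\infty$. A porous interface is a finite set $\Sigma$ which the walk, started anywhere on the boundary of $U_0$, hits with probability at least $\chi$ before moving a distance $\epsilon$. Theorem~\ref{thm:solid} states that for almost every configuration $\omega$ and all large $N$, uniformly in these data,
\begin{equation}\label{eq:intro-main}
P^\omega_x[\text{the walk never visits }\Sigma]\le\frac{C(\chi)}{\log(2^{\ell_*}/\epsilon)},\qquad x\in A_N\cap\cS_\infty,\quad 1\le\epsilon<2^{\ell_*}.
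\end{equation}
Letting $\epsilon/2^{\ell_*}$ tend to zero gives both assertions of~\cite[Theorem~4.1]{CLN} and the capacity bound of~\cite[Corollary~4.2]{CLN}.

\medskip

We turn to the idea of the proof. It starts from two observations of~\cite{NS}. For every scale $r$ between $\epsilon$ and $2^{\ell_*}$, the walk must pass through a point around which $U_0$ and its complement are balanced at scale $r$. From such a point, it hits $\Sigma$ within a time of order $r^2$ with probability bounded below. The walk therefore has one chance per scale to hit $\Sigma$. However, these chances come in an uncontrolled order and may overlap in time, so the failure probabilities cannot simply be multiplied. The earlier proofs overcome this by showing, through a multi-scale induction, that the walk is likely to find a single point that is balanced at many scales at once.

We treat each scale separately. Let $D$ be the time between the first and the last visit to $\Sigma$, and consider a trajectory that avoids $\Sigma$. When it reaches a balanced point at scale $r$, insert a piece of duration of order $r^2$ that visits $\Sigma$ twice, at times at least $r^2$ apart. This costs only a constant factor in probability, and for the new trajectory $D$ is of order $r^2$. The outcome is Proposition~\ref{prop:span}:
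\begin{equation}\label{eq:intro-key}
P^\omega_x[\text{the walk never visits }\Sigma]\le C(\chi)\,P^\omega_x\big[r^2\le D\le Cr^2\big]+Cr^{-2}.
\end{equation}
The left side does not depend on $r$, while the sum of the right side over dyadic $r$ is bounded. This gives~\eqref{eq:intro-main}.

Comparing one event with many almost disjoint modifications of it is a familiar device; see for instance the multi-valued map principle in~\cite{DH}. Its use here through the variable $D$ is, to our knowledge, new. Since densities at different scales are never compared, we need neither the volume concentration estimate of~\cite[Proposition~3.1]{CLN}, nor killed heat kernel bounds, nor auxiliary parameters that grow slowly with $N$.

\medskip

The article is organized as follows. Section~\ref{sec:notation} fixes the notation and states the results that we quote. Section~\ref{sec:large} derives some routine consequences of the heat kernel bounds. Section~\ref{sec:solid} contains the main theorem and its proof.

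\medskip

Throughout, $c$ and $C$ are positive constants that may change from line to line, while $c_1,c_2,\dots$ keep their values. They depend only on $d$ and on the percolation model, including its parameter $u$, unless a further dependence is displayed. In particular they do not depend on $\omega$.

\section{Notation and model assumptions}\label{sec:notation}

\subsection{Notation}
We write $|\cdot|_\infty$ and $|\cdot|_1$ for the sup-norm and the $\ell^1$-norm, and $B(x,r)=\{y\in\bbZ^d:|x-y|_\infty\le r\}$. Distances refer to the sup-norm unless we say otherwise. The cardinality of a set $F$ is $|F|$, and we use the conventions $\inf\varnothing=\infty$ and $\sup\varnothing=0$.

A configuration $\omega\in\{0,1\}^{\bbZ^d}$ defines the set $\cS=\{x:\omega(x)=1\}$, viewed as an induced subgraph of the nearest-neighbor lattice. For $R\in[0,\infty]$, let $\cS_R$ be the union of its components of $\ell^1$-diameter at least $R$. We put
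\[
\cB(x,r)=B(x,r)\cap\cS_\infty .
\]
For $F\subseteq\cS_\infty$, we let $\partial F$ be the set of sites of $\cS_\infty\setminus F$ that have a neighbor in $F$. The degree of $x$ in $\cS_\infty$ is denoted by $\mu_x\in[1,2d]$.

\subsection{Model assumptions}
As in~\cite{CLN}, we consider a family $(\bbP^u)_{u\in(a,b)}$, $0<a<b<\infty$, of laws on $\{0,1\}^{\bbZ^d}$, $d\ge3$, that satisfies the following conditions from~\cite{DRS,AS}. They enter only through Theorem~\ref{thm:HK}.

\begin{itemize}[leftmargin=2.5em]
\item[\textbf{P1}] Each $\bbP^u$ is invariant and ergodic under the lattice shifts.
\item[\textbf{P2}] The map $u\mapsto\bbP^u[G]$ is non-decreasing for every increasing event $G$.
\item[\textbf{D}] There are $\beta,\gamma,\zeta,c,C>0$ with the following property. Let $u<u'$, let $R,s\ge1$ be integers, let $|x_1-x_2|_\infty=sR$, and let the event $G_i$ depend only on the sites of $B(x_i,R)$. If $G_1$ and $G_2$ are increasing, then
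\[
\bbP^u[G_1\cap G_2]\le\bbP^{u'}[G_1]\,\bbP^{u'}[G_2]+C\exp\big(-c\min\{(u'-u)^\beta s^\gamma,e^{(\log R)^\zeta}\}\big).
\]
If they are decreasing, the same holds with $\bbP^u$ and $\bbP^{u'}$ exchanged.
\item[\textbf{S1}] For each $u$ there is $\DeltaS>0$ such that, for large $R$, each of the following events has $\bbP^u$-probability at least $1-\exp(-(\log R)^{1+\DeltaS})$: the set $\cS_R$ meets $B(0,R)$; any two sites of $\cS_{R/10}\cap B(0,R)$ are connected in $\cS\cap B(0,2R)$.
\item[\textbf{S2}] The map $u\mapsto\bbP^u[0\in\cS_\infty]$ is positive and continuous.
\end{itemize}
We fix $u\in(a,b)$ from now on.

\subsection{Random walks on the infinite cluster}
Under $P_x=P_x^\omega$, with expectation $E_x$, the process $(X_t)_{t\ge0}$ is the right-continuous simple random walk on $\cS_\infty$ with jump rate one, started at $x$. The time shifts are $\theta_t$, and
\[
H_F=\inf\{t\ge0:X_t\in F\},\qquad \tau_\epsilon=\inf\{t\ge0:|X_t-X_0|_\infty\ge\epsilon\}.
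\]
Our only input on the cluster is the following theorem, which is also the starting point of~\cite{CLN}.

\begin{theorem}[{\cite[Remark~1.9 and Theorem~1.15]{Sap}, \cite[Corollary~6.5]{AS}}]\label{thm:HK}
There are random variables $\cT(x)\ge1$, $x\in\bbZ^d$, with
\begin{equation}\label{eq:tail}
\bbP^u[\cT(x)\ge s]\le C\exp\big(-c(\log s)^{1+\DeltaS}\big),\qquad s\ge1,
\end{equation}
such that $\bbP^u$-almost surely the following holds. The graph $\cS_\infty$ is non-empty and connected, all $\cT(x)$ are finite, and for $x,y\in\cS_\infty$ and $t\ge\cT(x)\vee|x-y|_1^{3/2}$,
\begin{equation}\label{eq:HK}
c_1t^{-d/2}e^{-c_2|x-y|_1^2/t}\le P_x[X_t=y]\le c_3t^{-d/2}e^{-c_4|x-y|_1^2/t}.
\end{equation}
\end{theorem}

In~\cite{Sap} the bounds are written for $P_x[X_t=y]/\mu_y$ and on the event $\{0\in\cS_\infty\}$. The form above follows from $1\le\mu_y\le2d$ and shift invariance. We always take $\omega$ in the almost sure event of Theorem~\ref{thm:HK}. Since $d\ge3$, the upper bound in~\eqref{eq:HK} shows that the walk is transient.

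We also use two classical facts about random walks on graphs. The first is the Carne--Varopoulos bound~\cite{Carne,Var}, see also~\cite[Theorem~13.4]{LP}. As the graph distance dominates the $\ell^1$-distance, it gives for the jump chain $(Y_n)$ of $X$
\begin{equation}\label{eq:CV}
P_x[Y_n=y]\le2\sqrt{\mu_y/\mu_x}\;e^{-|x-y|_1^2/(2n)},\qquad n\ge1 .
\end{equation}
The second is needed only for Corollary~\ref{cor:cap}. Let $g(x,y)=\mu_y^{-1}\int_0^\infty P_x[X_t=y]\,dt$ be the Green function, which is symmetric. For finite $F\subseteq\cS_\infty$ and $y\in F$, let $e_F(y)=\mu_yP_y[Y_n\notin F\text{ for all }n\ge1]$, and let $\capa^\omega(F)=\sum_{y\in F}e_F(y)$. Then, see~\cite[Proposition~7.10]{BarBook},
\begin{equation}\label{eq:last-exit}
P_x[H_F<\infty]=\sum_{y\in F}g(x,y)\,e_F(y),\qquad x\in\cS_\infty .
\end{equation}

\section{Uniform large-scale behavior of the walk}\label{sec:large}

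This section collects standard consequences of Theorem~\ref{thm:HK}; interfaces play no role in it. We first check, by a union bound as in~\cite[Lemma~3.3]{CLN}, that~\eqref{eq:HK} is available throughout the region of interest.

\begin{lemma}\label{lem:BC}
Assume~\eqref{eq:growth}. For $\bbP^u$-almost every $\omega$ there is $N_0(\omega)$ such that $\cT(z)\le\sqrt{a_N}$ for all $N\ge N_0(\omega)$ and all $z\in B(0,b_N+b_N^2)$.
\end{lemma}

\begin{proof}
Let $\kappa=1/(1+\DeltaS/2)$. By~\eqref{eq:tail},
\[
\bbP^u\Big[\max_{z\in B(0,n^3)}\cT(z)\ge\exp\big(\tfrac12(\log n)^\kappa\big)\Big]\le Cn^{3d}\exp\big(-c(\log n)^{\kappa(1+\DeltaS)}\big).
\]
This is summable in $n$ because $\kappa(1+\DeltaS)>1$, so almost surely only finitely many of these events occur. Take $n=\lfloor b_N\rfloor$. For large $N$ we have $b_N+b_N^2\le n^3$ and $\exp((\log n)^\kappa)\le a_N$, and the claim follows.
\end{proof}

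Next, note the following special case of~\eqref{eq:HK}. If $x\in\cS_\infty$, $M\ge1$ and $r\ge\cT(x)\vee(dM)^3$, then $(dMr)^{3/2}\le r^2$, and hence
\begin{equation}\label{eq:near}
c(M)\,r^{-d}\le P_x[X_{r^2}=y]\le c_3r^{-d}\qquad\text{for all }y\in\cB(x,Mr).
\end{equation}
We also need tightness, a volume lower bound, and a way of changing the starting point. Put $K=1\vee(2c_2/c_4)$.

\begin{lemma}\label{lem:walk}
There is a constant $c_5$ such that the following holds for $x\in\cS_\infty$ and $r\ge\cT(x)\vee c_5$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $s\ge r$ and $M\ge1$, one has $P_x[|X_s-x|_\infty>M\sqrt s\,]\le Ce^{-cM^2}+C/s$.
\item One has $|\cB(x,r)|\ge c_6r^d$.
\item Let $t=r^2$, and let $w\in\cB(x,r)$ satisfy $\cT(w)\le r$. For every $f:\cS_\infty\to[0,1]$,
\[
E_x[f(X_t)]\le C\,E_w[f(X_{Kt})]+C/t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first discard the sites that are too far away for~\eqref{eq:HK} to apply. The number of jumps up to time $s\ge1$ is Poisson with mean $s$ and independent of $Y$. By Chebyshev's inequality it exceeds $2s$ with probability at most $1/s$. With at most $2s$ jumps the walk can reach at most $(4s+1)^d$ sites, so~\eqref{eq:CV} gives
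\begin{equation}\label{eq:far}
P_x\big[|X_s-x|_1>s^{3/5}\big]\le 1/s+C(4s+1)^de^{-s^{1/5}/4}\le C/s .
\end{equation}

(i) By the upper bound in~\eqref{eq:HK},
\[
P_x\big[M\sqrt s<|X_s-x|_1\le s^{3/5}\big]\le c_3e^{-c_4M^2/2}\,s^{-d/2}\sum_{z\in\bbZ^d}e^{-c_4|z|_1^2/(2s)}\le Ce^{-cM^2}.
\]
Add~\eqref{eq:far} and use $|\cdot|_\infty\le|\cdot|_1$.

(ii) Fix a constant $M$ for which the first term in (i) is at most $1/4$, and let $s=(r/M)^2$. If $c_5$ is large, then $s\ge(dr)^{3/2}\ge r$ and the second term in (i) is also at most $1/4$. By (i) and~\eqref{eq:HK},
\[
\tfrac12\le P_x[X_s\in\cB(x,r)]\le c_3M^dr^{-d}\,|\cB(x,r)| .
\]

(iii) Let $z\in\cS_\infty$ with $|z-x|_1\le t^{3/5}$. If $c_5$ is large, then $|z-w|_1\le t^{3/5}+d\sqrt t\le t^{2/3}$, so~\eqref{eq:HK} applies to $(w,z)$ at time $Kt$. Since $|z-w|_1^2\le2|z-x|_1^2+2d^2t$ and $2c_2/K\le c_4$,
\[
P_w[X_{Kt}=z]\ge c\,t^{-d/2}e^{-c_4|z-x|_1^2/t}\ge c\,P_x[X_t=z].
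\]
Multiply by $f(z)$ and sum over these $z$. By~\eqref{eq:far}, the remaining sites contribute at most $C/t$ to $E_x[f(X_t)]$.
\end{proof}

\section{Solidification of porous interfaces}\label{sec:solid}

We begin with the definitions of~\cite{CLN}. For a finite set $U_0\subseteq\cS_\infty$, let $U_1=\cS_\infty\setminus U_0$ and $S=\partial U_0$. For an integer $\ell\ge0$, the \emph{local density} of $U_1$ is
\[
\sigma_\ell(x)=\frac{|\cB(x,2^\ell)\cap U_1|}{|\cB(x,2^\ell)|},\qquad x\in\cS_\infty .
\]
For integers $N\ge1$ and $\ell_*,\epsilon\ge0$, and for $\chi\in(0,1)$, set
\begin{align*}
\cU^\omega_{\ell_*,N}&=\big\{U_0\subseteq\cB(0,b_N):\ \sigma_\ell(x)\le\tfrac12\text{ for all }x\in A_N\cap\cS_\infty\text{ and }\ell\le\ell_*\big\},\\
\cS^\omega_{U_0,\epsilon,\chi}&=\big\{\Sigma\subseteq\cS_\infty\text{ finite}:\ P_z[H_\Sigma<\tau_\epsilon]\ge\chi\text{ for all }z\in S\big\}.
\end{align*}
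The members of the second class are the \emph{porous interfaces}. In the next theorem, \eqref{eq:solid1} and~\eqref{eq:solid2} are the two assertions of~\cite[Theorem~4.1]{CLN}.

\begin{theorem}[$d\ge3$, \textbf{P1}, \textbf{P2}, \textbf{D}, \textbf{S1}, \textbf{S2}, \eqref{eq:growth}]\label{thm:solid}
Let $\chi\in(0,1)$. For $\bbP^u$-almost every $\omega$, all $N\ge N_0(\omega)$, all integers $\ell_*,\epsilon$ with $a_N\le2^{\ell_*}\le b_N$ and $1\le\epsilon<2^{\ell_*}$, all $U_0\in\cU^\omega_{\ell_*,N}$ and all $\Sigma\in\cS^\omega_{U_0,\epsilon,\chi}$,
\begin{equation}\label{eq:rate}
\sup_{x\in A_N\cap\cS_\infty}P_x[H_\Sigma=\infty]\le\frac{C(\chi)}{\log(2^{\ell_*}/\epsilon)} .
\end{equation}
Moreover, for $\bbP^u$-almost every $\omega$ and every positive sequence $\delta_N\to0$,
\begin{gather}
\lim_{N\to\infty}\ \widetilde{\sup}\ \sup_{x\in A_N\cap\cS_\infty}P_x[H_\Sigma=\infty]=0,\label{eq:solid1}\\
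\lim_{N\to\infty}\ \widetilde{\sup}\ \sup_{x\in\cS_\infty}\big(P_x[H_\Sigma=\infty]-P_x[H_{A_N}=\infty]\big)=0,\label{eq:solid2}
\end{gather}
where $\widetilde{\sup}$ runs over $\epsilon/2^{\ell_*}\le\delta_N$, $a_N\le2^{\ell_*}\le b_N$, $U_0\in\cU^\omega_{\ell_*,N}$ and $\Sigma\in\cS^\omega_{U_0,\epsilon,\chi}$.
\end{theorem}

The argument of~\cite[Corollary~4.2]{CN21} and~\cite[Corollary~4.2]{CLN} turns this into a capacity bound.

\begin{corollary}\label{cor:cap}
Under the conditions of~\eqref{eq:rate},
\[
\capa^\omega(\Sigma)\ge\Big(1-\frac{C(\chi)}{\log(2^{\ell_*}/\epsilon)}\Big)\capa^\omega(A_N\cap\cS_\infty).
\]
\end{corollary}

\begin{proof}
Let $F=A_N\cap\cS_\infty$. By~\eqref{eq:last-exit} and the symmetry of $g$,
\[
\capa^\omega(\Sigma)\ge\sum_{z\in\Sigma}e_\Sigma(z)P_z[H_F<\infty]=\sum_{x\in F}e_F(x)P_x[H_\Sigma<\infty].
\]
Now apply~\eqref{eq:rate}.
\end{proof}

\subsection{Balanced points}\label{subsec:balanced}

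In this subsection and the next we fix a finite non-empty set $U_0\subseteq\cS_\infty$, an integer $\epsilon\ge1$, and $\Sigma\in\cS^\omega_{U_0,\epsilon,\chi}$. We work at a single scale $r=2^\ell$, write $t=r^2$, and assume that
\begin{equation}\label{eq:scale}
r\ge L\epsilon,\qquad\text{and}\qquad\cT(z)\le r\ \text{ for all $z\in\cS_\infty$ within distance $r^2$ of $U_0$.}
\end{equation}
Here $L=L(\chi)\ge c_5\vee(3d)^3$ is a large constant, chosen in Lemma~\ref{lem:visit}. Note that $r\ge L$. Let
\[
V=\{x\in\cS_\infty:\sigma_\ell(x)\le\tfrac12\}.
\]
Every site of $V$ is within distance $r$ of $U_0$, so $V$ is finite. We call the sites of $\partial V$ \emph{balanced}. The next lemma says that near a balanced site the walk can visit $\Sigma$ and come back. It is a fixed-time variant of~\cite[Lemma~4.12]{CLN}, whose idea goes back to~\cite{NS}.

\begin{lemma}\label{lem:visit}
If $L(\chi)$ is large enough and~\eqref{eq:scale} holds, then for all $y\in\partial V$ and $w\in\cB(y,r)$,
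\[
P_w\big[H_\Sigma\le2t,\ X_{3t}\in\cB(y,r)\big]\ge c_7(\chi).
\]
\end{lemma}

\begin{proof}
We will choose a constant $M=M(\chi)\ge2$ that does not depend on $L$, and we require $L\ge(d(M+2))^3$. All sites at which we apply~\eqref{eq:near} or Lemma~\ref{lem:walk} lie within distance $(M+3)r\le r^2$ of $U_0$. They therefore satisfy $\cT\le r$.

\emph{Reaching $S$.} We have $\sigma_\ell(y)>1/2$, and $y$ has a neighbor $y'\in\cS_\infty$ with $\sigma_\ell(y')\le1/2$. The set $\cB(w,3r)$ contains both $\cB(y,r)$ and $\cB(y',r)$. By Lemma~\ref{lem:walk}(ii) at $y$ and $y'$, it contains at least $c_6r^d/2$ sites of each of $U_0$ and $U_1$. Choose $i\in\{0,1\}$ with $w\notin U_i$. Every path in $\cS_\infty$ between $U_0$ and $U_1$ meets $S$, so~\eqref{eq:near} gives
\[
P_w[H_S\le t]\ge P_w[X_t\in U_i]\ge c .
\]

\emph{Reaching $\Sigma$.} For $z\in S$ and large $L$, \eqref{eq:near} and~\eqref{eq:scale} give
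\[
P_z[\tau_\epsilon>t]\le P_z[X_t\in\cB(z,\epsilon)]\le c_3(3\epsilon/r)^d\le c_3(3/L)^d\le\chi/2 .
\]
Since $P_z[H_\Sigma<\tau_\epsilon]\ge\chi$, it follows that $P_z[H_\Sigma\le t]\ge\chi/2$. By the strong Markov property at $H_S$,
\[
P_w[H_\Sigma\le2t]\ge c_8\chi,
\]
where $c_8$ depends on neither $M$ nor $L$.

\emph{Coming back.} By Lemma~\ref{lem:walk}(i) with $s=2t$, we have $P_w[X_{2t}\notin\cB(w,Mr)]\le Ce^{-cM^2}+C/L^2$. Choose first $M$ and then $L$ so that each term is at most $c_8\chi/4$. Then
\[
P_w\big[H_\Sigma\le2t,\ X_{2t}\in\cB(w,Mr)\big]\ge c_8\chi/2 .
\]
For $v\in\cB(w,Mr)$ we have $\cB(y,r)\subseteq\cB(v,(M+2)r)$. Hence $P_v[X_t\in\cB(y,r)]\ge c(M)$, by~\eqref{eq:near} and Lemma~\ref{lem:walk}(ii). The Markov property at time $2t$ completes the proof.
\end{proof}

\subsection{The time between the first and the last visit}

Define
\[
h(x)=P_x[H_\Sigma=\infty],\qquad D=\sup\{s'-s:\ 0\le s\le s',\ X_s\in\Sigma,\ X_{s'}\in\Sigma\}.
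\]
By the Markov property, for all $x\in\cS_\infty$ and $s\ge0$,
\begin{equation}\label{eq:sub}
E_x[h(X_s)]=P_x[X\text{ does not visit $\Sigma$ during }[s,\infty)]\ge h(x).
\end{equation}
The following estimate is the main step of the proof.

\begin{proposition}\label{prop:span}
Assume~\eqref{eq:scale}. For every $x\in V$,
\begin{equation}\label{eq:span}
h(x)\le C(\chi)\,P_x\big[t\le D\le(K+6)t\big]+C/t .
\end{equation}
\end{proposition}

\begin{proof}
Write $I=[t,(K+6)t]$. We first prove~\eqref{eq:span} for a starting point $y\in\partial V$. Consider the event that
\begin{itemize}
\item the walk visits $\Sigma$ during $[0,2t]$, and $X_{3t}\in\cB(y,r)$;
\item it visits $\Sigma$ during $[3t,5t]$, and $X_{6t}\in\cB(y,r)$;
\item it does not visit $\Sigma$ during $[(K+6)t,\infty)$.
\end{itemize}
On this event $D\in I$. Apply the Markov property at times $3t$ and $6t$, Lemma~\ref{lem:visit} twice, and the equality in~\eqref{eq:sub}. This gives
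\[
P_y[D\in I]\ge c_7(\chi)^2\min_{w\in\cB(y,r)}E_w[h(X_{Kt})].
\]
On the other hand, \eqref{eq:sub} and Lemma~\ref{lem:walk}(iii) show that for every $w\in\cB(y,r)$,
\[
h(y)\le E_y[h(X_t)]\le C\,E_w[h(X_{Kt})]+C/t .
\]
Together, the last two displays yield
\begin{equation}\label{eq:span-bdry}
h(y)\le C(\chi)\,P_y[D\in I]+C/t,\qquad y\in\partial V .
\end{equation}

Now let $x\in V$ and $\rho=H_{\partial V}$. Since $V$ is finite, $\rho<\infty$ holds $P_x$-almost surely. On the event $\{\rho\le H_\Sigma\}$ there is no visit to $\Sigma$ strictly before time $\rho$, so $D=D\circ\theta_\rho$. By~\eqref{eq:span-bdry} and two uses of the strong Markov property at $\rho$,
\begin{align*}
h(x)=E_x\big[\rho\le H_\Sigma,\ h(X_\rho)\big]
&\le C(\chi)\,E_x\big[\rho\le H_\Sigma,\ P_{X_\rho}[D\in I]\big]+C/t\\
&=C(\chi)\,P_x[\rho\le H_\Sigma,\ D\in I]+C/t .
\end{align*}
This proves~\eqref{eq:span}.
\end{proof}

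\subsection{Proof of Theorem~\ref{thm:solid}}

Take $\omega$ and $N\ge N_0(\omega)$ as in Lemma~\ref{lem:BC}. Let $\ell_*,\epsilon,U_0,\Sigma$ be as in~\eqref{eq:rate}, and let $x\in A_N\cap\cS_\infty$. Since $\sigma_0(x)\le1/2$, the set $U_0$ is non-empty. We may assume that $2^{\ell_*}/\epsilon\ge L^2$, because otherwise~\eqref{eq:rate} holds with $C(\chi)=2\log L$. Consider the set of scales
\[
\Lambda=\big\{\ell\in\bbZ:\ \sqrt{\epsilon\,2^{\ell_*}}\le2^\ell\le2^{\ell_*}\big\},\qquad\text{for which}\qquad|\Lambda|\ge\tfrac12\log_2(2^{\ell_*}/\epsilon).
\]
Let $\ell\in\Lambda$ and $r=2^\ell$. Then $r\ge L\epsilon$ and $\sqrt{a_N}\le r\le b_N$. Every site within distance $r^2$ of $U_0$ lies in $B(0,b_N+b_N^2)$, so~\eqref{eq:scale} holds by Lemma~\ref{lem:BC}. Moreover $\sigma_\ell(x)\le1/2$, since $U_0\in\cU^\omega_{\ell_*,N}$. Proposition~\ref{prop:span} thus applies to $x$ for every $\ell\in\Lambda$. Summing over $\ell$, we obtain
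\[
|\Lambda|\,h(x)\le C(\chi)\sum_{\ell\in\Lambda}P_x\big[4^\ell\le D\le(K+6)4^\ell\big]+C\sum_{\ell\ge0}4^{-\ell}.
\]
The variable $D$ does not depend on $\ell$, and it lies in at most $1+\log_4(K+6)$ of the intervals $[4^\ell,(K+6)4^\ell]$. The right side is therefore at most $C(\chi)$, which proves~\eqref{eq:rate}.

We turn to~\eqref{eq:solid1}. The value $\epsilon=0$ does not contribute: if $A_N\cap\cS_\infty\neq\varnothing$, then $U_0$ and hence $S$ are non-empty, and $\cS^\omega_{U_0,0,\chi}$ is empty because $\tau_0=0$. By~\eqref{eq:rate}, the quantity under the limit in~\eqref{eq:solid1} is thus at most $C(\chi)/\log(1/\delta_N)$ for large $N$, and it tends to zero.

Finally, \eqref{eq:solid2} follows from~\eqref{eq:solid1} and the bounds
\[
0\le\sup_{x\in\cS_\infty}\big(h(x)-P_x[H_{A_N}=\infty]\big)\le\sup_{x\in A_N\cap\cS_\infty}h(x).
\]
The upper bound is the strong Markov property at $H_{A_N}$, as in~\cite[Lemma~2.1]{CN20}. For the lower bound, recall that $\Sigma$ is finite and the walk is transient. Hence the probability in~\eqref{eq:sub} tends to $1$ as $s\to\infty$, which forces $\sup_{\cS_\infty}h=1$. \qed

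\medskip

We close with two comments on the scope of the argument.

\begin{remark}
(1) \emph{Other graphs.} Beyond the conclusion of Theorem~\ref{thm:HK}, we used only that $\cS_\infty$ is a subgraph of the nearest-neighbor lattice. For supercritical Bernoulli bond percolation, that conclusion holds with any $\DeltaS>0$ by~\cite[Theorem~1 and (0.5)]{Bar}. The proof therefore covers this model as well, with neighbors understood along open edges.

(2) \emph{What is not proved.} We do not show that the walk hits the resonance set of~\cite{NS,CN21,CLN}. That statement has its own interest, but Theorem~\ref{thm:solid} does not need it. We also make no claim that the rate in~\eqref{eq:rate} is optimal.
\end{remark}

\end{document}
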